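# Linear power corrections to event shape averages at NLL accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $1/Q$ hadronization corrections to the averages of the $C$-parameter and of $\tau=1-T$, which limit the determination of $\alpha_S$ from these observables. Their energy dependence has so far been known at leading-logarithmic (LL) accuracy. We compute their $\mathcal O(\alpha_S)$ coefficients with full color dependence, in closed form for $C$ and as convergent integrals for thrust. Together with the published two-loop anomalous dimension of the BFKL detector, this gives the corrections at next-to-leading-logarithmic (NLL) accuracy, with a single non-perturbative parameter. Their ratio is $\frac{3\pi}{2}(1-0.95\,\alpha_S)$ rather than $\frac{3\pi}{2}$. As in the LL result, we assume massless final states and the color-dipole form of linear corrections.

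## 1 Introduction

Event shape averages in $e^+e^-$ annihilation have been measured over a wide range of energies and are known at NNLO in perturbative QCD. Kardos, Somogyi and Verbytskyi [1] fitted them with free $\mathcal O(\alpha_S^4)$ coefficients and extended the dispersive model [2] to that order. They found that hadronization, rather than the perturbative order, limits the precision of $\alpha_S$. In their model the non-perturbative parameter multiplies $h_O/Q$, with $h_\tau=2$ and $h_C=3\pi$. They left open whether a common constant factor is adequate beyond NLO.

This raises two questions. How does the hadronization correction depend on $Q$? And does the ratio $h_C/h_\tau$ survive radiative corrections?

Part of the answer is now known. The shifts of three-parton events were computed in Refs. [3–5]. Dasgupta and Hounat [6] found that a soft gluon changes the $1/Q$ coefficient by a logarithm (see also Ref. [7]). Farren-Colloty et al. [8] resummed these logarithms into a power of $\alpha_S(Q)$, and saw sizable subleading effects in a parton shower. Chen and Li [9] identified the underlying operator as the BFKL detector of Ref. [10] and computed its one-loop pole in the energy-energy correlator. The two-loop anomalous dimension of this detector was recently obtained by Chen, Ju, Yang, Zhang and Zhu [11].

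At LL accuracy the ratio $h_C/h_\tau$ is unchanged. The two-loop anomalous dimension cannot by itself improve on LL, because it is scheme dependent. One also needs the finite one-loop coefficient of each observable in the same scheme. To our knowledge these coefficients have not been computed, and we supply them here.

We find that the NLL terms amount to 19% for $\langle C\rangle$ and 30% for $\langle\tau\rangle$ at $Q=M_Z$. The work is theoretical, and we perform no fit to data.

## 2 Theory predictions

We write $a=\alpha_S(Q)/2\pi$, so that
$$\frac{da}{d\ln Q}=-\beta_0a^2-\tfrac12\beta_1a^3+\dots$$
Numerical values refer to $N_F=5$ massless flavors, for which $\beta_0=23/3$ and $\beta_1=116/3$. Up to higher powers of $1/Q$,
$$\langle O\rangle=\bar Aa+\bar Ba^2+\bar Ca^3+\dots+\delta\langle O\rangle ,$$
where $\delta\langle O\rangle$ is the linear power correction. The coefficients of Ref. [1], normalized to the total cross section, are $(\bar A,\bar B,\bar C)=(8.638,\,155.6,\,3165)$ for $C$ and $(2.103,\,40.79,\,886)$ for $\tau$.

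We label the quark, antiquark and gluon by 1, 2 and 3. Their energy fractions are $x_i=1-y_i$ and their directions are $n_i=(1,\vec n_i)$. The three-parton cross section is
$$\frac{d\sigma}{\sigma_{\rm tot}}=aC_F\,d\Phi,\qquad d\Phi=\frac{x_1^2+x_2^2}{y_1y_2}\,dx_1dx_2 ,$$
and we define $k_t^2=Q^2y_1y_2$.

## 3 Modeling of non-perturbative corrections

### 3.1 Dipole form of the correction

We make the two assumptions that underlie the LL results [8, 9].

**(i)** The final state is massless. For real hadrons this means the decay scheme [12], in which each hadron is decayed isotropically into two massless particles.

**(ii)** At order $1/Q$, hadronization changes the energy flow of a partonic state by
$$\delta\mathcal E(n)=\frac{\Omega}{2\pi}\sum_{i<j}\frac{-\mathbf T_i\cdot\mathbf T_j}{C_F}\,W_{ij}^{3/2},\qquad W_{ij}=\frac{n_i\cdot n_j}{2\,(n_i\cdot n)(n_j\cdot n)} .\tag{1}$$
The shift of an observable is its first variation under this change. The parameter $\Omega$ is the same for all states and observables.

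Lorentz invariance fixes the angular dependence in eq. (1). The content of (ii) is factorization and the neglect of correlations among more than two color charges. It has not been proved in QCD, and our results are conditional on it.

Up to normalization, the sum in eq. (1) is the BFKL detector $\mathcal D$ of Lorentz spin $J_L=-2\gamma$ at $\gamma=3/2$. Its singularities at $n=n_i$ are defined by analytic continuation in $\gamma$.

To evaluate it, let $k$ be a null vector with unit transverse momentum, rapidity $\eta$ and azimuth $\varphi$ in the rest frame of the dipole $(ij)$. For a test function $F$,
$$\int\frac{d^2n}{2\pi}\,W_{ij}^{3/2}F(\vec n)=\big[\,k^0F(\vec k/k^0)\,\big]_{ij},\qquad [X]_{ij}\equiv{\rm f.p.}\!\int d\eta\int\frac{d\varphi}{2\pi}\,X .$$
The finite part discards terms growing as $e^{|\eta|}$. Terms of order $e^0$ vanish on azimuthal averaging, so there is no logarithmic ambiguity. Since $[k^\mu]_{ij}=0$, recoil is included and momentum is conserved.

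### 3.2 Shifts of three-parton events

We write the shift of an event as
$$\delta O=h_O\frac{\Omega}{Q}\sum_{i<j}\frac{-\mathbf T_i\cdot\mathbf T_j}{C_F}\,H_{ij},$$
so that $H_{12}=1$ for two partons. These shifts were obtained in Ref. [4]. We rederive them in a form suited to integration.

For a dipole with opening angle $\theta$, set
$$s=\sin\frac\theta2,\qquad z=s^2,\qquad m=1-z,\qquad b_n=\frac{(2n)!}{4^n\,n!^2}.$$
Let $K$ and $E$ be the complete elliptic integrals of parameter $m$, and let $D=(K-E)/m$.

**$C$-parameter.** Since $C$ is quadratic in the energy flow,
$$3\pi H_{ij}=-\tfrac32\sum_l x_l\,n_l^an_l^b\,T^{ab},\qquad T^{ab}=[k^ak^b/k^0]_{ij}.$$
By reflection symmetry, $T$ is diagonal in the basis formed by $\vec d\propto\vec n_i-\vec n_j$, the bisector $\vec b$ and the normal. In this basis
$$k^0=\frac{\cosh\eta+\sqrt m\cos\varphi}{s},\qquad k_d=\sinh\eta,\qquad k_\perp=\sin\varphi .$$
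We expand in $m$ and use $\int\frac{d\varphi}{2\pi}\cos^{2n}\varphi=b_n$ and $\int d\eta\,\cosh^{-2n-1}\eta=\pi b_n$. This gives
$$T_{dd}=\pi s\sum_{n\ge0}\frac{b_n^2m^n}{2n-1}=-2sE,\qquad T_{\perp\perp}=\frac{\pi s}2\sum_{n\ge0}\frac{b_n^2m^n}{n+1}=\frac{2s(E-zK)}m .$$
The trace is $[k^0]_{ij}=0$, so $T_{bb}=2s^3D$. Three-parton kinematics gives $\sum_lx_l(\vec n_l\cdot\vec d)^2=2z-2C/3$. Therefore
$$3\pi H_{ij}=f-C\,g,\qquad f=6s^3(2E-K),\qquad g=2s(E+zD).\tag{2}$$
At the symmetric point $z=C=3/4$, eq. (2) gives $\frac{3\sqrt3}{2}(4E-3K)$, in agreement with Ref. [3].

**Thrust.** The first variation can be taken at fixed thrust axis $\vec e$, so $2H_{ij}=-\big[\,|\vec k\cdot\vec e|\,\big]_{ij}$. Let $t$ be the squared component of $(0,\vec e)$ transverse to the dipole. If parton $i$ is the most energetic and $j,l$ are the others, then
$$t_{ij}=\frac{y_iy_j}{y_l}\le1,\qquad t_{jl}=\Big(\frac{1+y_i}{1-y_i}\Big)^2\frac{y_jy_l}{y_i}>1 .$$

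Set $A=\sqrt{|1-t|}$ and $B=\sqrt t\cos\varphi$. A boost along the dipole brings $|\vec k\cdot\vec e|$ to the form $|A\sinh\eta-B|$ for $t<1$, and $|A\cosh\eta-B|$ for $t>1$. The $\eta$ integral then gives
$$2\sqrt{A^2+B^2}-2B\,{\rm arsinh}\frac BA\qquad\text{and}\qquad 4\,\theta(B-A)\Big(\sqrt{B^2-A^2}-B\,{\rm arcosh}\frac BA\Big)$$
as the respective $\varphi$ integrands of $2H_{ij}$. After integration by parts in $\varphi$ we obtain $H_{ij}=\mathcal H(t_{ij})$, where
$$\mathcal H(t)=\frac2\pi\int_0^{\varphi_0}\!d\varphi\,\frac{1-2t\sin^2\varphi}{\sqrt{1-t\sin^2\varphi}},\qquad \sin\varphi_0=\min(1,t^{-1/2}).\tag{3}$$

### 3.3 One-loop coefficients

Write $\delta\langle O\rangle=h_O\,\Omega(\mu)R_O(\mu)/Q$. Virtual corrections multiply the two-parton shift and are fixed by the normalization to $\sigma_{\rm tot}$. The bare one-loop term of $R_O$ is therefore
$$a\int d\Phi\,\Big[\Big(C_F-\frac{C_A}2\Big)(H_{12}-1)+\frac{C_A}2\,(H_{13}+H_{23}-1)\Big].\tag{4}$$
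Both color structures vanish as a power of the angle in the collinear limits. The first also vanishes in the soft limit. We split the integral at $k_t^2=\lambda Q^2$, with $\lambda\to0$.

**The region $k_t^2<\lambda Q^2$.** Only soft gluons contribute. We work in $d=4-2\epsilon$ dimensions at fixed $\gamma$, and set $\nu=1-\epsilon$.

Project the sphere stereographically from $n$ onto a plane with coordinates $w$. Then $W_{ij}\propto w_{ij}^2$. At fixed $k_t$, the integral over the gluon rapidity, averaged over its transverse direction, becomes
$$\frac{\Gamma(\nu)}{2\pi^\nu}\int d^{2\nu}w_3\Big(\frac{w_{12}^2}{w_{13}^2w_{23}^2}\Big)^{\nu}\big(W_{13}^\gamma+W_{23}^\gamma-W_{12}^\gamma\big)=\chi_\epsilon\,W_{12}^\gamma .$$
The standard one-loop integral
$$I(p,q)=\frac{\Gamma(\nu-p)\Gamma(\nu-q)\Gamma(p+q-\nu)}{\Gamma(p)\Gamma(q)\Gamma(2\nu-p-q)}$$
gives
$$\begin{aligned}\chi_\epsilon&=\Gamma(\nu)\lim_{\delta\to0}\Big[I(\nu-\gamma-\delta,\nu-\delta)-\tfrac12I(\nu-\delta,\nu-\delta)\Big]\\&=\psi(1)+\psi(\nu)-\psi(\gamma)-\psi(\nu-\gamma).\end{aligned}$$

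This holds for $0<\gamma<\nu$. Our test functions vanish quadratically at $n_1$ and $n_2$, so the smeared identity continues to $\gamma=3/2$. There
$$\chi_\epsilon=\chi+\epsilon\chi_1+\dots,\qquad \chi=-4(1-\ln2),\qquad\chi_1=\psi'(-\tfrac12)-\zeta_2 .$$
The contribution of this region is
$$aC_A\chi_\epsilon\frac{(\mu^2e^{\gamma_E})^\epsilon}{\Gamma(1-\epsilon)}\int_0^{\lambda Q^2}\!\frac{dk_t^2}{(k_t^2)^{1+\epsilon}}=-aC_A\Big[\frac\chi\epsilon+\chi_1+\chi\ln\frac{\mu^2}{\lambda Q^2}\Big]+\mathcal O(\epsilon).\tag{5}$$
The pole agrees with Ref. [9].

**The region $k_t^2>\lambda Q^2$.** This is finite in four dimensions. It equals $a\,(c_O-C_A\chi\ln\lambda)$, where
$$c_O=\Big(C_F-\frac{C_A}2\Big)u_O+C_Av_O ,\tag{6}$$
$$u_O=\int d\Phi\,(H_{12}-1),\qquad v_O=\lim_{\lambda\to0}\Big[\frac12\int_{y_1y_2>\lambda}\!\!d\Phi\,(H_{13}+H_{23}-1)+\chi\ln\lambda\Big].$$
These integrals are evaluated in Apps. B and C.

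Adding the two regions and subtracting the pole gives the $\overline{\rm MS}$ coefficient
$$R_O(\mu)=1+a\Big[c_O-C_A\chi_1+C_A\chi\ln\frac{Q^2}{\mu^2}\Big].\tag{7}$$

### 3.4 Two-loop evolution

In the $\overline{\rm MS}$ scheme at fixed $J_L$, eqs. (6)–(8) of Ref. [11] state that
$$\frac{d\ln\mathcal D}{d\ln\mu}=-2C_A\chi\,a_\mu-\big(C_A^2\kappa-\beta_0C_A\chi_1\big)a_\mu^2+\mathcal O(a_\mu^3).\tag{8}$$
Here $a_\mu=\alpha_S(\mu)/2\pi$. The function $\kappa$ is given in App. A, and it is regular at $\gamma=3/2$.

The product $\Omega\mathcal D$ is independent of $\mu$. We absorb the factor $1-a_\mu C_A\chi_1$ of eq. (7) into $\Omega$. The running of this factor cancels the $\chi_1$ term of eq. (8) exactly. In the resulting scheme $R_O(Q)=1+c_Oa$, and
$$\frac{d\ln\Omega}{d\ln\mu}=-\Gamma_0a_\mu-\Gamma_1a_\mu^2,\qquad \Gamma_0=8C_A(1-\ln2),\qquad\Gamma_1=-C_A^2\kappa .\tag{9}$$

## 4 Results and discussion

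Solving eq. (9) and setting $\mu=Q$ gives our main result:
$$\boxed{\;\delta\langle O\rangle=h_O\,\frac{\hat\Omega}{Q}\;a^{\Gamma_0/\beta_0}\Big[1+k_Oa+\mathcal O(a^2)\Big],\qquad k_O=c_O+\frac{\Gamma_1}{\beta_0}-\frac{\Gamma_0\beta_1}{2\beta_0^2}\;}\tag{10}$$
The constant $\hat\Omega$ is common to both observables. The coefficient $k_O$ does not depend on the scheme chosen for $\Omega$. Setting $k_O=0$ returns the LL result of Refs. [8, 9].

For the $C$-parameter, App. B gives
$$\begin{aligned}u_C&=\frac{2\pi^2}3+\frac{155}6-44\ln2-16\ln^22,\\ v_C&=24\pi-\pi^2-\frac{665}{12}-14\ln2+8\ln^22 .\end{aligned}\tag{11}$$
For thrust the exact expressions are eqs. (16) and (17). With $\Gamma_0=7.364$ and $\Gamma_1=-10.05$ we obtain Tab. 1.

| $O$ | $u_O$ | $v_O$ | $c_O$ | $k_O$ |
|---|---|---|---|---|
| $C$ | $-5.773$ | $4.252$ | $13.72$ | $9.98$ |
| $\tau$ | $-1.9$ | $6.46$ | $19.7$ | $16.0$ |

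*Table 1: NLL coefficients. The thrust entries come from a quadrature done by hand (App. C) and carry no rigorous error bound.*

**Energy dependence.** With a common constant $\Lambda$, eq. (10) reads
$$\delta\langle C\rangle=\frac{3\pi\Lambda}{Q}\,\alpha_S^{0.961}\,(1+1.589\,\alpha_S),\qquad\delta\langle\tau\rangle=\frac{2\Lambda}{Q}\,\alpha_S^{0.961}\,(1+2.54\,\alpha_S).$$
Between 35 and 206 GeV, $\alpha_S$ runs from 0.138 to 0.105. Over this range $Q\,\delta\langle O\rangle$ changes by a factor 0.77 at LL. At NLL the factor is 0.74 for $C$ and 0.72 for thrust. The term proportional to $\alpha_0$ in the dispersive model gives a factor of one.

**Universality.** In the ratio of the two corrections, $\hat\Omega$ and the anomalous dimension cancel:
$$\frac{\delta\langle C\rangle}{\delta\langle\tau\rangle}=\frac{3\pi}2\big[1-(c_\tau-c_C)\,a+\mathcal O(a^2)\big]\simeq\frac{3\pi}2\,\big[1-0.95\,\alpha_S(Q)\big].\tag{12}$$
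At $M_Z$ this is about 4.2 instead of 4.71. The question left open in Ref. [1] therefore has a negative answer. A common factor fails already at relative order $\alpha_S$, by a calculable amount.

The NNLO fits of Ref. [1] gave $\alpha_0=0.48\pm0.03$ from thrust and $0.43\pm0.02$ from $C$. This difference has the sign predicted by eq. (12). It is not a test, because it is not significant and those data are not in the decay scheme.

**Eliminating the non-perturbative parameter.** The value of $\hat\Omega$ depends on how the divergent perturbative series is summed. Following the idea of R-evolution [13], we can remove it by differentiation. By eq. (10), the operator
$$\mathcal L_O=1+\frac d{d\ln Q}+\Gamma_0a+(\Gamma_1+\beta_0c_O)\,a^2$$
annihilates $\delta\langle O\rangle$ up to terms of order $a^3\,\delta\langle O\rangle$. Applying it to the full average gives
$$\begin{aligned}\mathcal L_O\langle O\rangle={}&\bar Aa+\big[\bar B+(\Gamma_0-\beta_0)\bar A\big]a^2\\&+\big[\bar C+(\Gamma_0-2\beta_0)\bar B+\big(\Gamma_1+\beta_0c_O-\tfrac12\beta_1\big)\bar A\big]a^3+\dots\end{aligned}\tag{13}$$
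The right-hand side is $8.638a+153a^2+2.58\times10^3a^3$ for $C$, and $2.103a+40.2a^2+8.2\times10^2a^3$ for thrust.

Equation (13) relates the average and its slope to $\alpha_S$ with no hadronization parameter. Its $a^3$ coefficient contains $c_O$ and $\Gamma_1$. The NLL result is thus exactly what is needed to use this relation at NNLO.

## 5 Conclusions

We have extended the linear power corrections to $\langle C\rangle$ and $\langle1-T\rangle$ from LL to NLL accuracy, under the same assumptions as the LL result. The new ingredients are the one-loop coefficients (7), (11), (16) and (17). They determine the first correction to the anomalous scaling and the first violation of the ratio $3\pi/2$. They also allow the power correction to be eliminated consistently at NNLO.

We have not extracted a new value of $\alpha_S$. That would require data converted to the decay scheme, and an account of $b$-quark mass effects and higher powers of $1/Q$. Whether the NLL corrections remove the discrepancy between Monte Carlo and analytic hadronization found in Ref. [1] remains open.

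## Appendix A: The coefficient $\kappa$

Let $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. The function in eq. (8) is [11, 14]
$$\begin{aligned}\kappa(\gamma)={}&\Big(\frac{67}9-\frac{\pi^2}3-\frac{10N_F}{9C_A}\Big)\chi(\gamma)-\chi''(\gamma)+6\zeta_3+\frac{\pi^3}{\sin\pi\gamma}-4\phi(\gamma)\\&-\frac{\pi^2\cos\pi\gamma}{(1-2\gamma)\sin^2\pi\gamma}\Big[3+\Big(1+\frac{N_F}{C_A^3}\Big)\frac{2+3\gamma(1-\gamma)}{(3-2\gamma)(1+2\gamma)}\Big],\end{aligned}$$
where
$$\phi(\gamma)=\sum_{n\ge0}(-1)^n\big[S(n+\gamma)+S(n+1-\gamma)\big],\qquad S(x)=\frac{\psi(x+1)-\psi(1)}{x^2}.$$

At $\gamma=3/2$ the zero of the cosine cancels the pole, and the second line tends to $\frac{\pi^3}{64}(1+N_F/C_A^3)$. We also have $\chi''(\frac32)=28\zeta_3-32$. Shifting the summation index gives $\phi(\frac32)=8-16\ln2-\phi(\frac12)$, and the alternating series gives $\phi(\frac12)=4.1148$. Hence
$$\kappa=\Big(\frac{67}9-\frac{\pi^2}3-\frac{10N_F}{9C_A}\Big)\chi-22\zeta_3+64\ln2+4\phi(\tfrac12)-\frac{\pi^3}{64}\Big(63-\frac{N_F}{C_A^3}\Big)=1.117 .$$

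## Appendix B: Analytic calculation of the coefficients for $\langle C\rangle$

### B.1 Integration at fixed dipole angle

For the dipole $(ij)$ we use the variables $m=y_iy_j/(x_ix_j)$ and $r=y_i/x_i$, with $0<r<\infty$. Define
$$\Delta=\frac1{x_ix_j}=\frac{(1+r)(r+m)}r .$$
Then $C=6zm/(\Delta-z)$, and the measures for the dipoles $(12)$ and $(13)$ are
$$d\Phi=\frac{\Delta^2-2m\Delta+z^2}{m\Delta^3}\,\frac{dm\,dr}r,\qquad d\Phi=\frac{1+r}{rz\Delta}\Big[\frac1{(1+r)^2}+\Big(1-\frac z\Delta\Big)^2\Big]\frac{dm\,dr}r .$$
For $(13)$ the cut $y_1y_2>\lambda$ becomes $r>\sqrt{\lambda m/z}$ as $\lambda\to0$.

Set $L=-\ln m$ and $\vartheta=\arcsin s$. The $r$ integrands are rational, and the basic integrals are
$$\int\frac{dr}{r\Delta}=\frac Lz,\qquad\int\frac{dr}{r\Delta^2}=\frac{(1+m)L-2z}{z^3},$$
$$\int\frac{dr}{r\Delta^3}=\frac{(1+4m+m^2)L-3(1+m)z}{z^5},\qquad\int\frac{dr}{r(\Delta-z)}=\frac\vartheta{s\sqrt m}.$$
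In convergent terms, the symmetry $r\to m/r$ allows the replacements $1+1/r\to(\Delta-z)/2m$ and $1/(1+r)\to(\Delta+z)/2\Delta$.

Let $\rho_{ij}\,dm$ and $\sigma_{ij}\,dm$ be the $r$ integrals of $d\Phi$ and $C\,d\Phi$. Partial fractions give
$$\rho_{12}=\frac{2L-2z-z^2}{mz^3},\qquad z\rho_{13}=\frac1m\Big(\ln\frac{mz}\lambda-\frac32\Big)+\frac{2L}z-\frac{4(L-z)}{z^2},$$
$$\sigma_{12}=\frac{12(2z-1)\vartheta}{s^3\sqrt m}-\frac6z\Big[2L+\frac{2(L-z)}{z^2}-3\Big],$$
$$\sigma_{13}=-\frac{12\sqrt m\,\vartheta}{s^3}+\frac3z\Big[2L-\frac{9(L-z)}z+\frac{8(L-z)}{z^2}\Big].$$
As a check, both $\sigma_{12}$ and $\sigma_{13}$ integrate to the known value $\bar A/C_F=4\pi^2-33$.

In $v_C$ we add and subtract $z_{13}+z_{23}$. The identity $z_{13}+z_{23}-1=y_1y_2(2-x_3)/(x_1x_2x_3)$ gives
$$\int d\Phi\,(z_{13}+z_{23}-1)=\int_0^1\!dx\,\frac{2-x}x\big[-2(2-x)\ln(1-x)-2x\big]=\frac{4\pi^2}3-\frac{19}2 .$$
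With eq. (2) we then have
$$\begin{aligned}u_C&=\frac1{3\pi}\int_0^1\!dm\,\big[\rho_{12}(f-3\pi)-\sigma_{12}\,g\big],\\ v_C&=\frac1{3\pi}\int_0^1\!dm\,\big[\rho_{13}(f-3\pi z)-\sigma_{13}\,g\big]+\frac{2\pi^2}3-\frac{19}4+\chi\ln\lambda .\end{aligned}\tag{14}$$
The factor $f-3\pi z$ is $\mathcal O(mz)$. The region $mz\lesssim\lambda$, where the form of the cut used above fails, therefore does not contribute in the limit.

### B.2 Elliptic integrals

All $s$ integrals run from 0 to 1. Terms that diverge individually are cut at $m>e^{-\ell}$, with $\ell\to\infty$. We start from the classical moments
$$\int ds\,s^nK=\frac\pi4\,\frac{\Gamma^2(\frac{n+1}2)}{\Gamma^2(\frac n2+1)},\qquad\int ds\,s^nE=\frac{n+1}{n+2}\int ds\,s^nK .\tag{15}$$
Summing the even moments gives $\int ds\,K/(1-xz)=\frac\pi2K(x)$, where $K(x)$ has parameter $x$. Three integrals follow from this.

1. Define
$$G(x)=\int ds\,\frac{K-\pi s/2}{1-xz}=\frac\pi2K(x)+\frac{\pi\ln(1-x)}{4x}.$$
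Since $G(1)=\pi\ln2$, we obtain
$$\int ds\,\frac Km=\frac{\pi\ell}4+\pi\ln2 .$$

2. Use $\ln z/m=-\int_0^\infty dx/[(1+x)(1+xz)]$ and $K(-x)=K(\frac x{1+x})/\sqrt{1+x}$. Then
$$\int ds\,\frac{K\ln z}m=-\frac\pi2\int_0^1\frac{K(y)\,dy}{\sqrt{1-y}}=-\frac{\pi^3}4 .$$

3. The constant term in the Laurent expansion of eq. (15) at $n=-1$ gives
$$\int_0^1\frac{dx}{1-x}\Big[K(x)-\frac12\ln\frac{16}{1-x}\Big]=4\ln^22-\frac{\pi^2}6 .$$
With $L=\int_0^1dx\,z/(1-xz)$ this yields
$$\int ds\,\frac{KL}m=\frac{\pi\ell^2}8+\int_0^1\!dx\,\frac{G(1)-G(x)}{1-x}=\frac{\pi\ell^2}8+\frac{\pi^3}8-2\pi\ln^22 .$$

The remaining integrals reduce to these by parts. With a prime denoting $d/ds$, we use
$$D=(sK)',\qquad 2E-K=\big(s(E-K)\big)',\qquad E+zD=(sE)',$$
$$\frac{2E-K}z=\Big(\frac{K-3E+2zK}s\Big)',\qquad\frac{E+zD}z=\Big(2sK-\frac Es\Big)',\qquad\frac{E+zD}{z^2}=\Big(\frac{8E-4K-E/z}{3s}\Big)' .$$
In particular,
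$$\int ds\,D=\frac\pi2,\qquad\int ds\,DL=\frac{\pi^2}2-2\pi\ln2,\qquad\int ds\,D\ln z=-\frac{\pi^2}2 .$$
Using also $E/m=K/m-D$, we obtain Tab. 2.

| $w$ | $\int ds\,(2E-K)\,w$ | $\int ds\,(E+zD)\,w$ |
|---|---|---|
| $1$ | $0$ | $\frac\pi2$ |
| $L$ | $\pi-\frac{\pi^2}4$ | $\pi+\frac{\pi^2}4-2\pi\ln2$ |
| $(L-z)/z$ | $\pi^2-3\pi$ | $\pi^2-\frac{3\pi}2-2\pi\ln2$ |
| $(L-z)/z^2$ | not needed | $\frac{11\pi}6-2\pi\ln2$ |
| $z/m$ | $\frac{\pi\ell}4+\pi\ln2-\pi$ | not needed |
| $L/m$ | $\frac{\pi\ell^2}8+\frac{\pi^3}8-\pi^2+4\pi\ln2-2\pi\ln^22$ | not needed |
| $z\ln z/m$ | $\frac{3\pi^2}4-\frac{\pi^3}4$ | not needed |

*Table 2: Elliptic integrals entering eq. (14).*

### B.3 Assembly

The terms containing $\vartheta$ are integrated by parts in $c=\sqrt m$, with $d\vartheta/dc=-1/s$. Their contributions to $\int dm\,\sigma_{12}g$ and $\int dm\,\sigma_{13}g$ are, respectively,
$$48\int dc\,\vartheta\,\frac{d}{dc}\big[c(2E-D)\big]=48\int ds\,(2E-D)=12\pi^2-24\pi,$$
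$$-48\int dc\,\vartheta\,\frac d{dc}\big[c(K-E)\big]=-48\int ds\,(K-E)=-6\pi^2 .$$
The other terms follow from the last column of Tab. 2, since $g\,dm/z=4(E+zD)\,ds$. In total,
$$\int dm\,\sigma_{12}\,g=\pi\,(192\ln2-124),\qquad\int dm\,\sigma_{13}\,g=\pi\,(362-108\pi-24\ln2).$$

The terms containing $f$ are
$$\int dm\,\rho_{12}f=12\int ds\,(2E-K)\Big[\frac{2(L-z)}z+\frac{2L}m-\frac{3z}m\Big],$$
$$\int dm\,\rho_{13}f=12\int ds\,(2E-K)\Big[\frac zm\Big(\ln\frac z\lambda-\frac32\Big)-\frac Lm+3L-\frac{4(L-z)}z\Big].$$
The subtraction terms are
$$\int dm\,\rho_{12}=\ell^2-3\ell+\frac{\pi^2}3+\frac72,\qquad\int dm\,z\rho_{13}=-\ell\Big(\ln\lambda+\frac32\Big)-\frac{\ell^2}2+\frac{\pi^2}6-4 .$$
All dependence on $\ell$ cancels, leaving
$$\int dm\,\rho_{12}(f-3\pi)=\pi\Big(2\pi^2-\frac{93}2+60\ln2-48\ln^22\Big),$$
$$\int dm\,\rho_{13}(f-3\pi z)=\pi\big(-3\chi\ln\lambda+210-36\pi-5\pi^2-66\ln2+24\ln^22\big).$$
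The coefficient of $\ln\lambda$ independently reproduces the value of $\chi$ found in Sect. 3.3. Substitution into eq. (14) gives eq. (11).

## Appendix C: The coefficients for $\langle1-T\rangle$

For three partons $\tau=\min_iy_i\le1/3$. Call the other two variables $y$ and $\bar y=1-\tau-y$, with $\tau<y<1-2\tau$. Define
$$\mathcal H_+=\mathcal H\Big(\frac{\tau y}{\bar y}\Big),\qquad\mathcal H_-=\mathcal H\Big(\frac{\tau\bar y}y\Big),\qquad\mathcal H_0=\mathcal H\Big(\frac{(1+\tau)^2y\bar y}{(1-\tau)^2\tau}\Big).$$
When the quark or the gluon is the most energetic parton, the weights are, respectively,
$$M_q=\frac{(1-\tau)^2+(1-y)^2}{\tau y},\qquad M_g=\frac{(1-y)^2+(1-\bar y)^2}{y\bar y}.$$
The antiquark contributes as the quark does. Therefore
$$u_\tau=\int_0^{1/3}\!d\tau\int dy\,\big[2M_q(\mathcal H_+-1)+M_g(\mathcal H_0-1)\big].\tag{16}$$

For $v_\tau$ we subtract the soft limit. With $t=\tau/y$, this limit has measure $2\,d\tau\,dt/(\tau t)$ and integrand $\mathcal S(t)=\mathcal H(t)+\mathcal H(1/t)-1$. Section 3.3 gives $\int_0^1dt\,\mathcal S/t=\chi$, and the cut becomes $\tau>\sqrt{\lambda t}$. Hence
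$$v_\tau=\int_0^{1/3}\!d\tau\,Y(\tau)-2\chi\ln3-\int_0^1\frac{dt}t\,\mathcal S(t)\ln t ,\tag{17}$$
$$Y(\tau)=\int dy\,\Big[M_q(\mathcal H_-+\mathcal H_0-1)+\tfrac12M_g(\mathcal H_++\mathcal H_--1)\Big]-\frac{2\chi}\tau .$$
Equations (16) and (17) are exact and convergent.

We evaluated them by hand, using low-order Gaussian rules and the expansions of eq. (3),
$$\mathcal H(t)=\sum_{n\ge0}b_n^2\,\frac{1+2n}{1-2n}\,t^n\quad(t<1),\qquad\mathcal H(t)=-\sum_{n\ge1}b_n^2\,\frac n{n+1}\,t^{-n-1/2}\quad(t>1).$$
The last term of eq. (17), including its sign, is
$$-\sum_{n\ge1}b_n^2\Big[\frac{2n+1}{n^2(2n-1)}+\frac{4n}{(n+1)(2n+1)^2}\Big]=-0.924 .$$

The function $Y$ has a logarithmic singularity at $\tau=0$, which we integrate exactly. The remainder takes the following values at the five Lobatto nodes.

| $\tau$ | $0$ | $0.0576$ | $1/6$ | $0.2758$ | $1/3$ |
|---|---|---|---|---|---|
| $Y+(4+8/\pi)\ln\tau$ | 1.48 | 0.64 | 0.14 | 0.06 | 0.17 |

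This gives $\int d\tau\,Y\simeq4.69$ and $v_\tau\simeq6.46$. Evaluating the terms with $t<1$ instead as one-dimensional integrals over $t$ changes $v_\tau$ by about $0.002$.

In eq. (16) the terms $2M_q(\mathcal H_+-1)$, $M_g\mathcal H_0$ and $-M_g$ contribute $-0.95$, $-0.08$ and $-0.92$. Thus $u_\tau\simeq-1.9$, and eq. (6) gives $c_\tau\simeq19.7$.
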